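\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ca}{{\mathsf C}}
\newcommand{\Ve}{{\mathsf V}}
\newcommand{\Rs}{{\mathsf R}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\Fil}{{\rm fil}}
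\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tends}{\rightsquigarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Class field theory with modulus over higher local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We develop a wildly ramified class field theory for normal proper varieties of any
dimension over a higher local field of positive characteristic. With finite
coefficients, the kernel of the reciprocity map and the obstruction to the existence
theorem are governed by one Kato homology group, which does not involve the modulus.
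For curves, this extends the theorem of Krishna and Majumder to all such fields. For
smooth projective surfaces over a local field, the kernel is the sum of a finite group
and a divisible group. Injectivity modulo $p$ fails in every dimension greater than one.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Unramified class field theory for curves over a local field is due to Bloch \cite{Bl},
Saito \cite{Sa}, Kato--Saito \cite{KS83} and Yoshida \cite{Yo}. Hiranouchi \cite{Hi}
attached class groups to open curves and found the kernel of the reciprocity map away
from the characteristic. Krishna--Majumder \cite{KM} settled the wild part. In higher
dimensions, the kernel was studied at primes invertible in the base field by
Jannsen--Saito \cite{JS} and Forr\'e \cite{Fo} in the unramified case, and by
Gupta--Krishna--Rathore \cite{GKR}, \cite{GKR2} in the tame case. To our knowledge, the
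wild theory in characteristic $p$ has remained confined to curves over ordinary local
fields (cf. \cite[Chap.~8]{Ma}). In this paper, both the variety and the local field
have arbitrary dimension.

\subsection{Main results}\label{sec:MR}
Let $k=\F_q((t_1))\cdots((t_N))$ be an $N$-local field of characteristic $p$, with
$N\ge1$. Let $X$ be a normal, integral and proper $k$-scheme of dimension $d\ge1$, and
let $D$ be an effective Weil divisor on $X$. Put $X^o=X_{\rm reg}\setminus|D|$. In
\S~\ref{sec:Rec}, we define the reciprocity map
\[
\rho_{X|D}\colon C(X,D)\to\pi_1^{\ab}(X,D).
\]
Its source is a class group of Kato--Saito type, generated by the Milnor $K$-groups
$K_N(k(x))$ of the closed points of $X^o$. For $d=N=1$, it is the map of \cite{Hi} and
\cite{KM}. We also define groups $KH_a(X,\Z/n)$ which depend only on $X$. They vanish
for $a>d$, and they are the Kato homology groups when $X$ is regular.

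We call a character of finite order of $K_N(k(x))$ \emph{continuous} if it comes from a
Galois character of $k(x)$. By the local existence theorem, this is continuity for the
adic topology if $N=1$, and for the topology of \cite{Fe} in general. Let
$C(X,D)^\star$ be the group of characters of finite order which are continuous on
$K_N(k(x))$ for all closed points $x$ of some dense open subset of $X^o$. No condition
is imposed along $D$.

\begin{thm}\label{thm:Main-1}
The following hold for every integer $n\ge1$.
\begin{enumerate}
\item There is an exact sequence
\[
KH_2(X,\Z/n)\xrightarrow{\partial}C(X,D)/n\xrightarrow{\rho_{X|D}}\pi_1^{\ab}(X,D)/n.
\]
\item The group $KH_1(X,\Z/n)$ is finite, and there is an exact sequence
\[
0\to KH_1(X,\Z/n)^\vee\to(\pi_1^{\ab}(X,D)/n)^\star\to(C(X,D)/n)^\star
\xrightarrow{\partial^\vee}KH_2(X,\Z/n)^\vee.
\]
\end{enumerate}
\end{thm}

The theorem needs no smoothness, no normal crossings and no model of $X$. For curves,
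the group $KH_2$ vanishes and the result takes the following form.

\begin{thm}\label{thm:Main-2}
Assume that $d=1$.
\begin{enumerate}
\item The map $C(X,D)/n\to\pi_1^{\ab}(X,D)/n$ is injective for all $n\ge1$.
\item The maximal divisible subgroup of $C(X,D)$ equals $\Ker(\rho_{X|D})$.
\item The image of $\Ker(C(X,D)\to C(X,0))$ under $\rho_{X|D}$ is finite if and only if
$D$ is reduced.
\item For some $r\ge0$ independent of $D$, there is an exact sequence
\[
0\to(\Q/\Z)^r\to\pi_1^{\ab}(X,D)^\star\to C(X,D)^\star\to0.
\]
\end{enumerate}
\end{thm}

For $N=1$ and $X$ smooth, items (1), (2) and (4) are in \cite[Thm.~1.1]{KM}, where
characters are also required to be continuous along $D$. Item (3) turns the example
behind \cite[Thm.~1.1(3)]{KM} into a criterion. For surfaces over a local field, we
bound the obstruction at all primes, including $p$.

\begin{thm}\label{thm:Main-3}
Assume that $N=1$ and that $X$ is a smooth, projective and geometrically connected
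surface.
\begin{enumerate}
\item $KH_2(X,\Z/n)$ is finite for all $n\ge 1$. Hence the kernel of $\rho_{X|D}$
modulo $n$ and the cokernel of its dual have orders bounded independently of $D$.
\item $\Ker(\rho_{X|D})$ is the direct sum of a finite group and a divisible group.
\end{enumerate}
\end{thm}

One would like Theorem~\ref{thm:Main-2}(1) to hold in all dimensions, at least for
large $D$. The next result shows that the whole $p$-primary obstruction survives for
large $D$, and that it is already nonzero for a product of curves. Non-divisible
kernels for $D=0$ were found by Sato \cite{Sat}.

\begin{thm}\label{thm:Main-4}
Assume that $X$ is smooth and projective, with $d\ge2$.
\begin{enumerate}
\item For every $m\ge1$, there is a divisor $D_0$ such that the kernel of
$C(X,D)/p^m\to\pi_1^{\ab}(X,D)/p^m$ is isomorphic to $KH_2(X,\Z/p^m)$ for all
$D\ge D_0$.
\item If $E$ is the Tate curve with parameter $t_N^3$ and
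$X=E\times E\times{\mathbb P}^{d-2}$, then $KH_2(X,\Z/p)\ne0$.
\end{enumerate}
\end{thm}

We do not prove the finiteness of $KH_2(X,\Z/p^m)$ beyond the above cases. This is a
question about the Hasse principle for $X$, in which $D$ plays no role.

\subsection{Overview of proofs}\label{sec:Outline}
As in \cite{JS} and \cite{KZ}, Kato homology measures the difference between the class
group and its \'etale version. The prime-to-$p$ part is then standard and is treated in
\S~\ref{sec:Rec}. For the $p$-part, we use two-term complexes of coherent sheaves. This
method goes back to Milne \cite{Mi76} and was adapted to moduli in \cite{JSZ},
\cite{KM} and \cite{KM2}.

Three difficulties arise. The first is that $k$ is not locally compact for $N>1$. In
\S~\ref{sec:Lin}, we replace Pontryagin duality by a closed range theorem for sums of
Frobenius-linear maps. It is akin to the dualities for unipotent groups of Suzuki
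\cite{Su} and Galet \cite{Ga}, and we prove the form we need directly. The second is
that $X$ and $D$ are singular. In \S~\ref{sec:Dual}, we shrink the coherent sheaves
along the singularities until the resulting Kato homology no longer depends on $D$. The
third is that duality only produces a Galois character which matches a given continuous
character at finitely many points. In \S~\ref{sec:Ex}, we show that splitting at enough
points near the boundary forces the polar part of a Witt vector to be small, so that
these approximate solutions converge. Theorems~\ref{thm:Main-2}--\ref{thm:Main-4} are
deduced in \S~\ref{sec:App}.

\subsection{Notations}\label{sec:Notn}
Let $K=k(X)$, let $\eta\colon\Spec K\to X$ be the generic point, and put $e=d+N$, so
that $[K:K^p]=p^e$. Write $D=\sum n_y[y]$, with $y\in X^{(1)}$. Sheaves and their
cohomology are taken in the Nisnevich topology unless indicated otherwise. Assertions
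about stalks refer to all points of all \'etale $X$-schemes. The superscript $h$ denotes
henselization.

For an abelian group $A$, let ${}_nA$ and $A\{\ell\}$ be its $n$-torsion and its
$\ell$-primary torsion, and let $A^\vee=\Hom(A,\Q/\Z)$. If $A$ is profinite, $A^\star$
is its Pontryagin dual. A pairing is \emph{non-degenerate} if both of its kernels
vanish. A \emph{finite module} is a finitely generated one.

We put $\Z/n(j)=\mu_n^{\otimes j}$ for $p\nmid n$ and
$\Z/p^m(j)=W_m\Omega^j_{\log}[-j]$. For a field $L$, we freely use the isomorphism
$K_j(L)/n\cong H^j(L,\Z/n(j))$ with Galois cohomology (\cite{BK}, \cite{Vo}). It gives
$H^{j+1}(L,\Z/n(j))={}_nH^{j+1}(L,\Q/\Z(j))$. We write $H^1(L)=H^1(L,\Q/\Z)$, and
$\{\chi,u\}$ for the product of $\chi\in H^1(L)$ and $u\in K_j(L)$. For $k'/k$ finite,
$\inv\colon H^{N+1}(k',\Z/n(N))\cong\Z/n$ is Kato's isomorphism \cite{K80}, which is
compatible with corestriction.

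On Witt vectors, $F$ is the endomorphism induced by Frobenius, $\Ve$ is the Verschiebung
and $\Rs$ is the restriction. The Artin--Schreier--Witt character of $a\in W_m(L)$ is
$\chi_a$.

\section{Reciprocity map for normal varieties}\label{sec:Rec}
In this section, we define the objects in Theorem~\ref{thm:Main-1} and prove its
prime-to-$p$ part.

\subsection{The idele class group}\label{sec:ICG}
Let $L$ be a henselian discrete valuation field of characteristic $p$, with valuation
$v$, ring of integers $A$ and uniformizer $\pi$. Let $\Fil_0K_j(L)$ be the kernel of the
tame symbol. For $i\ge1$, let $\Fil_iK_j(L)$ be generated by the symbols with an entry
in $1+\pi^iA$. For $s\ge0$, put
\[
\Fil_sW_m(L)=\{(a_0,\dots,a_{m-1})\mid p^{m-1-i}v(a_i)\ge-s\ \text{for all } i\}.
\]
Let $\Fil_sH^1(L)$ be generated by the characters of order prime to $p$ and the images
of all $\Fil_sW_m(L)$. Let $\Fil_{-1}H^1(L)$ be the group of unramified characters. For
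$s\ge0$, one knows that
\begin{gather}
{}_{p^m}\Fil_sH^1(L)=\{\chi_a\mid a\in\Fil_sW_m(L)\},\label{eqn:F1}\\
(1-F)a\in\Fil_sW_m(L)\iff a\in\Fil_{\lfloor s/p\rfloor}W_m(L),\label{eqn:F2}\\
\{\Fil_sH^1(L),\Fil_{s+1}K_j(L)\}=0.\label{eqn:F3}
\end{gather}
See \cite[Prop.~2.8, Lem.~2.7]{KM} and \cite[Defn.~2.1, Thm.~3.2]{K89}.

Let $\sK_{X|D}\subset\eta_*K_e$ be the sheaf of sections which lie in
$\Fil_{n_y}K_e(K^h_y)$ at every point $y$ of codimension one. Let $B(D)\subset H^1(K)$
be the group of characters which lie in $\Fil_{n_y-1}H^1(K^h_y)$ at every such point.
These characters are unramified on $X^o$ by purity. We put
\[
C(X,D)=H^d(X,\sK_{X|D}),\qquad \pi_1^{\ab}(X,D)=B(D)^\vee.
\]
The following standard fact (see \cite[\S~1.2]{KS86}) will be used throughout.

\begin{lem}\label{lem:codim}
If the stalks of a sheaf $\sG$ vanish in codimension $<c$, then $H^i(X,\sG)=0$ for
$i>d-c$. Hence $H^d(X,-)$ is right exact, and it inverts every morphism which is
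bijective in codimension zero and surjective in codimension one.
\end{lem}

On $X^o$, the Gersten complex resolves $\sK_{X|D}$ by \cite{Ke}. Cohomology with support
in a closed point $x\in X^o$ therefore gives a map $\iota_x\colon K_N(k(x))\to C(X,D)$.
The next lemma is essentially due to Kato--Saito \cite[\S~2]{KS86}.

\begin{lem}\label{lem:gen}
For every dense open $U\subset X^o$, the images of the maps $\iota_x$ with
$x\in U_{(0)}$ generate $C(X,D)$.
\end{lem}
\begin{proof}
For $x$ of codimension $c$, put $A_x=H^c_x(X^h_x,\sK_{X|D})$. These groups form a row of
the coniveau spectral sequence, on $X$ and on its henselizations. Over $U$, this row is
the Gersten complex. By cohomological dimension, the maps
$\bigoplus_{y\in(X^h_x)^{(c-1)}}A_y\to A_x$ (for $c\ge1$) and
$\bigoplus_{x\in X_{(0)}}A_x\to C(X,D)$ are onto.

For $x$ outside $U$, let $\Sigma_x$ be the set of points of $(X^h_x)^{(c-1)}$ over $U$.
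Their residue fields are henselian discrete valuation fields. We prove the following by
induction on $c$, the case $c=1$ being clear.
\begin{enumerate}
\item[(a)] The groups $A_y$ with $y\in\Sigma_x$ generate $A_x$.
\item[(b)] For $y\in\Sigma_x$ and $j=e-c+1$, the map $A_y=K_j(k(y))\to A_x$ kills
$\Fil_i$ for $i\gg0$.
\end{enumerate}

For (a), let $y\in(X^h_x)^{(c-1)}$ lie outside $U$. By induction, $A_y$ is generated by
groups $K_{j+1}(k(z)^h_v)$. Here $z\in(X^h_x)^{(c-2)}$ lies over $U$, and $v$ is a point
over $y$ of the normalization of $\ov{\{z\}}$. This normalization has only finitely many
points of codimension one outside $U$. By weak approximation and (b), we can replace an
element of $K_{j+1}(k(z)^h_v)$ by an element of $A_z$ which contributes zero at the
other such points. Its total boundary dies in $A_x$, and (a) follows.

For (b), choose $z\in(X^h_x)^{(c-2)}$ such that $\ov{\{z\}}=\Spec G$ contains $y$ and is
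regular there. Let $g\in G$ be a uniformizer at $y$. Choose $h$ in the maximal ideal of
$G$ and nonzero at $y$, vanishing at the other zeros of $g$ and to high order outside
$U$. Choose $s\ge1$ such that $\ov G=\sO(\ov{\{y\}})$ contains all elements of $k(y)$ of
valuation $\ge s$. The elements of valuation $s$ or $s+1$ generate $k(y)^\times$. So for
$i\gg0$, the group $\Fil_iK_j(k(y))$ is generated by symbols
$\{1+ha_1\cdots a_j,a_2,\dots,a_j\}$ with all $a_l\in\ov G$. Lift the $a_l$ to $G$, and
consider
\[
\{1+ha_1\cdots a_j,a_2,\dots,a_j,g\}\in A_z.
\]
Its boundary at $y$ is the given symbol, up to sign. At any other point over $U$, either
all entries are units or the first entry reduces to $1$, so the boundary is zero.
Outside $U$, the boundary is zero by induction. This proves (b).

The argument for (a), applied to $X$ in place of $X^h_x\setminus\{x\}$, now proves the
lemma.
\end{proof}

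\subsection{Kato homology and the reciprocity homomorphism}\label{sec:KH}
Consider Kato's complex of acyclic sheaves \cite[\S~1]{K86}, whose sections in degree
$c$ are
\[
\bigoplus_{x\in X^{(c)}}H^{e+1-c}(k(x),\Z/n(e-c)).
\]
Let $\sH'_n$ be the kernel of its first differential. Let $\sH_n\subset\sH'_n$ be the
sheaf of sections whose germs vanish at all non-generic points. We define
\[
KH_a(X,\Z/n)=H^{d-a}(X,\sH_n).
\]

On $X_{\rm reg}$, Kato's complex resolves the sheaf attached to
$H^{e+1}_\et(-,\Z/n(e))$, by \cite{Pa} and \cite[Thms.~3.2, 4.1]{Sh}. The stalk of this
sheaf at a non-generic point $x$ is zero. For $p\nmid n$, this holds because
${\rm cd}\,k(x)\le e$. For $n=p^m$, we may take $m=1$. Choose a $p$-basis of
$\sO^h_{X,x}$ consisting of units $b_i$, with $b_1\equiv1$, and put
$w=\dlog\{b_1,\dots,b_e\}$. Then $aw$, $a^pw$ and $a^p(1-b_1)w$ have the same class in
the stalk, and the last class is zero by Hensel's lemma.

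It follows that $\sH_n=\sH'_n$ on $X_{\rm reg}$. In particular, $KH_a$ is the usual Kato
homology if $X$ is regular. In general, $H^d(X,\sH_n)=H^d(X,\sH'_n)$. By the reciprocity
law for proper curves, the sum of the maps $\inv$ induces
\[
\Tr\colon H^d(X,\sH'_n)\to\Z/n.
\]
This map is onto, as one sees from the cohomology with support in a closed point of
$X_{\rm reg}$.

Let $\chi\in{}_nB(D)$. By \eqref{eqn:F3}, multiplication by $\chi$ maps $\sK_{X|D}$ to
$\sH'_n$. We put $\langle c,\chi\rangle=\Tr\{\chi,c\}$ for $c\in C(X,D)$. Over $X^o$,
this multiplication extends to the Gersten resolutions. So, with a suitable sign in
$\Tr$,
\begin{equation}\label{eqn:Rec}
\langle\iota_x(u),\chi\rangle=\inv\{\chi(x),u\}\qquad(x\in X^o_{(0)}).
\end{equation}
This pairing defines $\rho_{X|D}$, and \eqref{eqn:Rec} characterizes it by
Lemma~\ref{lem:gen}.

\subsection{The prime-to-$p$ part}\label{sec:Tame}
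\begin{prop}\label{prop:tame}
Theorem~\ref{thm:Main-1} holds if $p\nmid n$.
\end{prop}
\begin{proof}
Let $j\colon X^o\to X$ be the inclusion, let $\epsilon$ be the morphism from the \'etale
to the Nisnevich site, and put $\sR^i=R^i\epsilon_*j_!\mu_n^{\otimes e}$. The stalk of
$\sR^i$ at $x$ is $H^i(k(x),\mu_n^{\otimes e})$ if $x$ lies over $X^o$, and is zero
otherwise. In codimension $c$, we have ${\rm cd}\,k(x)\le e+1-c$. So $\sR^i=0$ for
$i>e+1$, and $\sR^{e+1}=\sH_n$. Moreover, $\sR^e$ is a subsheaf of the image of
$\sK_{X|D}$ in $\eta_*K_e/n$, with equality in codimension $\le1$. By
Lemma~\ref{lem:codim}, the Leray spectral sequence gives an exact sequence
\[
KH_2(X,\Z/n)\xrightarrow{\partial}C(X,D)/n\to H^{d+e}_{\et,c}(X^o,\mu_n^{\otimes e})
\to KH_1(X,\Z/n)\to0.
\]
It also gives $H^{d+e+1}_{\et,c}(X^o,\mu_n^{\otimes e})=H^d(X,\sH_n)$.

Since $X^o$ is regular, we can combine purity, Poincar\'e duality and the duality for
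$k$ \cite[Thm.~I.2.17]{Mi06}. They show that the last group is cyclic of order $n$, and
that the cup product makes $H^{d+e}_{\et,c}(X^o,\mu_n^{\otimes e})$ dual to the finite
group $H^1_\et(X^o,\Z/n)={}_nB(D)$. Thus $\Tr$ is bijective, and the cup product
restricts to $\pm\langle\,,\rangle$ on $C(X,D)/n$. All characters of $K_N(k(x))/n$ are
continuous, by the duality for $k(x)$. Both assertions follow.
\end{proof}

\section{Frobenius-linear maps over higher local fields}\label{sec:Lin}
We fix $m\ge1$ until the end of \S~\ref{sec:Ex}. The goal of this section is
Theorem~\ref{thm:CR}. We allow $N=0$ here, in order to argue by induction.

\subsection{Admissible maps}\label{sec:Adm}
Put $R=W_m(\F_q)((t_1))\cdots((t_N))$. This is a self-injective artinian local ring with
maximal ideal $pR$ and residue field $k$. Let $\sigma$ be the Frobenius of $W_m(\F_q)$.
For $a=\sum a_\gamma t^\gamma\in R$, put
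\[
\phi(a)=\sum\sigma(a_\gamma)t^{p\gamma},\quad
\psi(a)=\sum\sigma^{-1}(a_{p\gamma})t^\gamma,\quad
\res(a)={\rm trace}(a_0)\in\Z/p^m.
\]
For a finite $R$-module $V$, let $V^*=\Hom_R(V,R)$. Then $V^{**}=V$, and the pairing
$(v,\lambda)\mapsto\res\lambda(v)$ is non-degenerate. We write $\perp$ for annihilators
under it.

An additive map $g\colon V\to V'$ of finite $R$-modules has \emph{type $(r,s)$} if
$g(\phi^r(a)v)=\phi^s(a)g(v)$ for all $a$ and $v$. It then has type $(r+1,s+1)$ as well.
A finite sum of maps of various types is called \emph{admissible}. Composites of
admissible maps are admissible. The ring $R$ is free over $\phi^r(R)$ on the monomials
$t^\alpha$ with $0\le\alpha_i<p^r$, and $\lambda\mapsto\psi^r\lambda$ identifies
$\phi^r_*(V^*)$ with $(\phi^r_*V)^*$. Since $\res\circ\psi=\res$, a map of type $(r,s)$
has an adjoint of type $(s,r)$. So every admissible $f$ has an admissible adjoint $f^*$.

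A subgroup is \emph{definable} if it has the form $g(\Ker f)$ with $f$ and $g$
admissible. Equivalently, it has the form $g^{-1}(\im f)$. Indeed,
$g(\Ker f)=\{y\mid(y,0)\in\im(g,f)\}$, while $g^{-1}(\im f)$ is a projection of
$\{(x,x')\mid g(x)=f(x')\}$. Hence definable subgroups are stable under finite sums and
intersections, and under admissible images and preimages.

For $N\ge1$, write $t=t_N$ and $R=R'((t))$. A finite $R$-module is a sum of modules
$R/p^i$, so we can write $V=\ov V((t))$ with $\ov V$ finite over $R'$. Put
$V_{\ge j}=t^j\ov V[[t]]$. These subgroups define a complete topology on $V$. A subset
is \emph{bounded} if it lies in one of them. We have $V_{\ge j}^\perp=V^*_{\ge1-j}$, and
the $R'$-dual of $V_{\ge i}/V_{\ge j}$ is $V_{\ge j}^\perp/V_{\ge i}^\perp$.

Since $V_{\ge j}$ is finite over $\phi^r(R'[[t]])$, admissible maps are continuous and
preserve bounded sets. Given $f$, $i$ and $j'$, we get an admissible map
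$V_{\ge i}/V_{\ge j}\to V'_{\ge i'}/V'_{\ge j'}$ of $R'$-modules for $i'\ll0\ll j$.

The reduction to an anisotropic principal part in the next proof is a classical device
(cf. \cite{DK}).

\begin{lem}\label{lem:bdd}
Let $N\ge1$ and let $f\colon V\to V'$ be admissible. Then every bounded subset of $f(V)$
is the image of a bounded subset of $V$.
\end{lem}
\begin{proof}
We use induction on the exponent of $V'$. We may precompose $f$ with any admissible
surjection. Using the bases $t^\alpha$, we can thus assume that $V=R^a$ and
$f(x)=\sum_{j,s}\phi^s(x_j)c_{js}$ with $c_{js}\in V'$. Let $s_j$ be the largest $s$
with $c_{js}\notin pV'$, and put $s_j=-1$ if there is none. We can assume that no
automorphism of $R^a$ which is polynomial in $\phi$ lowers $\sum s_j$. Put
$J=\{j\mid s_j\ge0\}$.

We claim that the map $k^J\to V'/p$, $x\mapsto\sum_Jx_j^{p^{s_j}}c_{js_j}$, is
injective. Otherwise, let $(\alpha_j)\ne0$ lie in its kernel. Choose $l$ with
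$\alpha_l\neq0$ and $s_l$ maximal for this property, and lift the nonzero $\alpha_j$ to
$R$. Substitute $\alpha_lx_l$ for $x_l$, and $x_j+\alpha_j\phi^{s_l-s_j}(x_l)$ for the
other $x_j$ with $\alpha_j\ne0$. This lowers $s_l$ and preserves the other $s_j$, a
contradiction.

The above map is thus an injective linear map from $\bigoplus_Jk^{p^{s_j}}$, over the
complete field $k^{p^s}$ with $s\gg0$. So its value at $x$ has norm at least
$c\max_J|x_j|^{p^{s_j}}$ for some $c>0$, and it dominates the lower terms for large $x$.
Hence, if $f(x)$ runs through a bounded set, the $x_j$ with $j\in J$ are bounded modulo
$p$. We can then write $x=b+x'$, where $b$ runs through a bounded set and $x'$ lies in
$V''=\bigoplus_{J}pR\oplus\bigoplus_{j\notin J}R$. The induction hypothesis for
$f\colon V''\to pV'$ finishes the proof.
\end{proof}

\subsection{The closed range theorem}\label{sec:CR}
\begin{thm}\label{thm:CR}
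If $f\colon V\to V'$ is admissible, then $f(V)=(\Ker f^*)^\perp$. If $N\ge1$, the map
$V\to f(V)$ is open.
\end{thm}

We first derive a consequence, since it enters the induction.

\begin{cor}\label{cor:def}
Let $P,Q\subset V$ be definable.
\begin{enumerate}
\item We have $P^{\perp\perp}=P$ and $(P\cap Q)^\perp=P^\perp+Q^\perp$. If
$P=g^{-1}(\im f)$, then $P^\perp=g^*(\Ker f^*)$.
\item If $N\ge1$, then $P$ is closed, and $P\to h(P)$ is open for every admissible $h$.
\item If $N\ge1$ and $O\subset V$ is an open subgroup, there is an open subgroup $O'$
with $P\cap(Q+O')\subset(P\cap Q)+O$.
\end{enumerate}
\end{cor}
\begin{proof}
The theorem gives $g^{-1}(\im f)=(g^*\Ker f^*)^\perp$. So every definable subgroup is
closed and is its own double annihilator. Applying this to $g^*(\Ker f^*)$ and to
$P^\perp+Q^\perp$ proves (1). For (2), write $P=g(\Ker f)$ and use that $(hg,f)$ is open
onto its image. For (3), apply (2) to the difference map $P\oplus Q\to P+Q$.
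\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
For $N=0$, this is duality of finite groups. Let $N\ge1$, and assume
Corollary~\ref{cor:def}(1) over $R'$. Put $Z=(\Ker f^*)^\perp$, which contains $f(V)$.

We first show that $Z\subset f(V)+V'_{\ge l}$ for all $l$. Let
$y\notin f(V)+V'_{\ge l}$. For $i\le l$, put $A_i=V'_{\ge i}/V'_{\ge l}$, and let
$I_i\subset A_i$ be the image of $f(V)\cap V'_{\ge i}$. By Lemma~\ref{lem:bdd}, we can
replace $V$ here by some $V_{\ge h}$. So $I_i$ is definable over $R'$.

Choose $i$ with $y\in V'_{\ge i}$. There is $\lambda_i\in A_i^*$ which kills $I_i$ but
not $y$. Any extension of $\lambda_i$ to $A_{i-1}$ lies in
$(I_{i-1}\cap A_i)^\perp=I_{i-1}^\perp+A_i^\perp$. So some extension kills $I_{i-1}$.
Continuing, we obtain $\lambda\in\varprojlim A_i^*=(V'_{\ge l})^\perp$ which kills
$f(V)$ but not $y$. Thus $y\notin Z$.

Next, fix $j$. By Lemma~\ref{lem:bdd} for $f^*$, there is $j'$ with
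$\im f^*\cap V_{\ge j}^\perp\subset f^*((V'_{\ge j'})^\perp)$. This means that
$f(V_{\ge j})^\perp\subset\Ker f^*+(V'_{\ge j'})^\perp$. Hence, for every $l$,
\[
Z\cap V'_{\ge j'}\subset(f(V_{\ge j})+V'_{\ge l})^{\perp\perp}=f(V_{\ge j})+V'_{\ge l},
\]
where the equality is the induction hypothesis. Apply this successively for
$j,j+1,\dots$, and sum the resulting series. We get
$Z\cap V'_{\ge j'}\subset f(V_{\ge j})$. Together with the first step, this proves both
assertions.
\end{proof}

\section{A duality theorem with modulus}\label{sec:Dual}
In this section, we construct an \'etale version of $C(X,D)/p^m$ and pair it with
${}_{p^m}B(D)$. This will prove part (1) of Theorem~\ref{thm:Main-1}. We allow $d=0$ in
\S~\ref{sec:Pair} and \S~\ref{sec:DRW}.

\subsection{Cartier pairs and their duals}\label{sec:Pair}
Passing to the limit over $m$, the rings $R$ give a $p$-torsion free lift of $k$ with
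Frobenius lift $\phi$. This yields a finite ring map $R\to W_m(k)$ which takes $\phi$ to
$F$. So $W_mX$ is proper over $R$, and its finite endomorphism $F$ lies over $\phi$.

We use the residual complexes and traces of \cite[Chaps.~VI, VII]{Ha}. Let $\sE$ be the
residual complex on $W_mX$ induced by $R$, placed in degrees $0,\dots,d$. Thus
$\sE^c=\bigoplus_{x\in X^{(c)}}E_x$, where $E_x$ is the injective hull of $k(x)$ over
$W_m\sO_{X,x}$. Put $\omega=\Ker(\sE^0\to\sE^1)$, and let
$\tr\colon\Gamma(X,\sE^d)\to R$ be the trace.

The isomorphism $R\cong\phi^!R$ given by $\psi$ induces $\sE\cong F^!\sE$. The trace of
$F$ is then a map $\Ca\colon F_*\sE\to\sE$, and $\lambda\mapsto\Ca\lambda$ is a
bijection $\sHom(\sG,\sE)\to\sHom(F_*\sG,\sE)$ for coherent $\sG$. By the transitivity
of traces, $\tr\circ\Ca=\psi\circ\tr$. The terms of $\ov\sE=\sE/(1-\Ca)\sE$ are sums of
direct images from points, hence acyclic. So $\res\circ\tr$ induces
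\[
\tau\colon\HH^d(X,\ov\sE)\to\Z/p^m.
\]

A \emph{Cartier pair} is an inclusion $\sM\subset\sM'$ of coherent $W_m\sO_X$-modules,
together with a linear map $\Ca\colon F_*\sM\to\sM'$. For $\beta\colon\sM'\to\sE^c$, let
$\beta^F\colon\sM\to\sE^c$ be the unique linear map with $\Ca\beta^F=\beta\Ca$. We attach
to the pair the complex $\sN=[\sM\xrightarrow{1-\Ca}\sM']$ in degrees $0$ and $1$, and
the complex $T$ with
\[
T^i=\Hom(\sM,\sE^{i-1})\oplus\Hom(\sM',\sE^i),\qquad
d(\alpha,\beta)=(\beta|_\sM-\beta^F-d\alpha,\ d\beta).
\]
We have $\beta|_\sM-\beta^F\equiv\beta(1-\Ca)$ modulo $(1-\Ca)\sE$. So a cocycle in
$T^i$ defines a morphism $\sN\to\ov\sE[i-1]$, and a coboundary defines a null-homotopic
one. Composing with $\tau$, we obtain pairings
\begin{equation}\label{eqn:Pair}
\HH^{d+1-i}(X,\sN)\times H^i(T)\to\Z/p^m.
\end{equation}

\begin{prop}\label{prop:pair}
The pairings \eqref{eqn:Pair} are non-degenerate. For each $g\in\HH^d(X,\sN)$, there is
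an $R$-linear map $\lambda\colon T^1\to R$ such that pairing with $g$ is
$\res\circ\lambda$ on cocycles.
\end{prop}
\begin{proof}
The map $f_j=1-\Ca\colon H^j(X,\sM)\to H^j(X,\sM')$ is admissible. Grothendieck duality
gives $H^j(X,\sG)^*=H^{d-j}(\Hom(\sG,\sE))$ for coherent $\sG$. Since $\res\circ\tr$ is
invariant under $\Ca$, we have $f_j^*(\beta)=\beta|_\sM-\beta^F$. Put $j=d+1-i$. There
are exact sequences
\begin{gather*}
0\to\coker f_{j-1}\to\HH^j(X,\sN)\to\Ker f_j\to0,\\
0\to\coker f_j^*\to H^i(T)\to\Ker f^*_{j-1}\to0.
\end{gather*}
The two subgroups are orthogonal. The pairings induced between each subgroup and the
opposite quotient are the natural ones, up to sign. They are non-degenerate by
Theorem~\ref{thm:CR}, hence so is \eqref{eqn:Pair}.

For the second assertion, take \v Cech complexes for a finite affine cover of $X$. That
of $E_x$ is the tensor product of $E_x$ with the cochain complex of a simplex. It follows
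that $\Gamma(X,\sE)\to\check C(\sE)$ has an $R$-linear homotopy inverse $r$ which commutes
with $\Ca$. If $(g_0,g_1)\in\check C^d(\sM)\oplus\check C^{d-1}(\sM')$ represents $g$, we
take $\lambda(\alpha,\beta)=\tr r(\alpha(g_0)\pm\beta(g_1))$.
\end{proof}

\subsection{Relation with Hodge--Witt forms}\label{sec:DRW}
For $L/K$ separable algebraic, put $\Omega_L=W_m\Omega^e_L$. It carries a Cartier
operator $\Ca$ with $\Ca(F(a)w)=a\Ca(w)$. There is an exact sequence (see \cite{BK} and
\cite[\S~4]{K85})
\begin{equation}\label{eqn:BGK}
0\to K_e(L)/p^m\xrightarrow{\dlog}\Omega_L\xrightarrow{1-\Ca}\Omega_L\to
H^{e+1}(L,\Z/p^m(e))\to0,
\end{equation}
in which $a\dlog u$ maps to $\{\chi_a,u\}$. Moreover, $\Omega_K$ is an injective hull of
$K$ over $W_m(K)$. For the subfield generated over $\F_p$ by a $p$-basis of $K$, this is
Ekedahl's theorem \cite[Thm.~I.4.1]{Ek}. It passes to $K$ by relatively perfect base
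change (cf. \cite[\S~4]{K85}).

\begin{lem}\label{lem:theta}
There is a $W_m(K)$-linear isomorphism $\Omega_K\cong E_\eta$ which commutes with $\Ca$.
\end{lem}
\begin{proof}
Let $\sM$ be the image of $W_m\Omega^e_X$ in $\eta_*\Omega_K$, and put
$\sM'=\sM+\Ca\sM$. By \eqref{eqn:BGK}, we have a generically surjective map
$\sM'\to\sH'_{p^m}$ which kills $(1-\Ca)\sM$. Since $\Tr$ is onto, $\HH^{d+1}(X,\sN)$ has
an element of order $p^m$. By Proposition~\ref{prop:pair}, so does $H^0(T)$. Such an
element gives a linear map $\theta\colon\Omega_K\to E_\eta$ with $\theta\Ca=\Ca\theta$
and $p^{m-1}\theta\ne0$. After identifying the two injective hulls, $\theta$ is
multiplication by some $a\in W_m(K)$. As $p^{m-1}a\neq0$, this is a unit.
\end{proof}

We identify $\sE^0$ with $\eta_*\Omega_K$ from now on.

\begin{cor}\label{cor:point}
For $k'/k$ finite, the elements of $((1-F)W_m(k'))^\perp$ give exactly the characters
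$a\mapsto\inv\{\chi_a,u\}$ with $u\in K_N(k')$.
\end{cor}
\begin{proof}
Take $X=\Spec k'$. Then $W_m(k')^*=\Omega_{k'}$, the pairing is $\tau(aw)$, and
$(1-F)^*=1-\Ca$. The surjection $\tau\colon\Omega_{k'}/(1-\Ca)\Omega_{k'}\to\Z/p^m$ is a
unit multiple of the isomorphism $\inv$. We conclude by \eqref{eqn:BGK}.
\end{proof}

\subsection{The Cartier pair of a modulus}\label{sec:Mod}
We say that a Cartier pair is \emph{good} at a point $x$ if the following hold.
\begin{enumerate}
\item[(G1)] The map $1-\Ca\colon\sM\to\sM'$ is onto on the stalks over $x$.
\item[(G2)] The map $\beta\mapsto\beta|_\sM-\beta^F$ is injective on $\Hom(\sM',E_x)$.
\end{enumerate}
Both properties are stable under extensions of pairs and under $F_*$.

\begin{lem}\label{lem:good}
Put $J=W_m({\mathfrak m}_x)$. If $\sM'_x=\Ca(\sM_x)$ and $\sM_x\subset\Ca(J\sM_x)$, then
the pair is good at $x$.
\end{lem}
\begin{proof}
Let $w_1,\dots,w_l$ generate $\sM_x$, and write $w_i=\Ca(\sum_ja_{ij}w_j)$ with
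$a_{ij}\in J$. Let $A$ be a henselian local ring of $X$ over $x$. For $b\in W_m(A)^l$, we
have
\[
(\Ca-1)\Big(\sum_{i,j}F(b_i)a_{ij}w_j\Big)=\sum_j\Big(b_j-\sum_iF(b_i)a_{ij}\Big)w_j.
\]
The coefficients on the right define a polynomial self-map of $A^{ml}$ which reduces to
the identity over the residue field. It is bijective by Hensel's lemma. So the image of
$1-\Ca$ contains the stalk of $\sM$, and hence that of $\Ca\sM$. This proves (G1).

If $\beta|_\sM=\beta^F$, the finite length module $Q=\beta(\sM_x)$ satisfies
$Q\subset\Ca(JQ)$. As $F(J)\subset J$, we get $J^iQ\subset\Ca(J^{i+1}Q)$ for all $i$.
Descending induction gives $Q=0$. Then $\beta(\sM'_x)=\Ca(Q)=0$, which proves (G2).
\end{proof}

Put $s_y=\max(n_y-1,0)$. Let $\sF$ and $\sF'$ be the subsheaves of $\eta_*W_m(K)$ whose
sections lie in $\Fil_{s_y}$ and in $\Fil_{\lfloor s_y/p\rfloor}$, respectively, at every
$y$ of codimension one. For the $\Ve$-adic filtration, their graded pieces are
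$F^i_*\sO_X(D_i)$ and $F^i_*\sO_X(\lfloor D_i/p\rfloor)$, where
$D_i=\sum\lfloor s_y/p^{m-1-i}\rfloor[y]$. In particular, both sheaves are coherent. Let
$X^\dagger$ be the open set where $X$ and $D_{\rm red}$ are regular. Its complement has
codimension at least two.

\begin{lem}\label{lem:lattice}
There is a Cartier pair $\sM\subset\sM'$ inside $(\sE^0,\Ca)$ which is good at all
non-generic points and restricts to $\sHom(\sF,\omega)\subset\sHom(\sF',\omega)$ on
$X^\dagger$.
\end{lem}
\begin{proof}
We first work on $X^\dagger$. There the graded pieces of $\sF$ and $\sF'$ are maximal
Cohen--Macaulay. So the given pair is a successive extension of the images under $F^i_*$
of the pairs
\begin{equation}\label{eqn:gr}
\omega_1(-D_i)\subset\omega_1(-\lfloor D_i/p\rfloor),
\end{equation}
where $\omega_1=\sHom(\sO_X,\omega)$ is invertible. At a non-generic point, we can write
$\omega_1(-D_i)=\pi^s\omega_1$ with $\pi$ a regular parameter and $s\ge0$. The Frobenius
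$\pi^{-\lfloor j/p\rfloor}\sO\to F_*(\pi^{-j}\sO)$ is split injective. Dually,
$\Ca(\pi^j\omega_1)=\pi^{\lfloor j/p\rfloor}\omega_1$ for all $j$. Since
$\lfloor(s+1)/p\rfloor\le s$, Lemma~\ref{lem:good} applies to \eqref{eqn:gr}. So our pair
is good on $X^\dagger$, and $\Ca$ maps its first term onto its second.

Extend $\sHom(\sF,\omega)|_{X^\dagger}$ to a coherent sheaf $\sM_1\subset\sE^0$. The
Teichm\"uller lifts of the functions vanishing on $X\setminus X^\dagger$ generate an
ideal of $W_m\sO_X$. A large power $\sJ$ of this ideal satisfies
$\sJ\sM_1\subset\Ca\sM_1$ and $F(\sJ)\subset\sJ^2$. Put $\sM=\sJ^3\sM_1$ and
$\sM'=\Ca\sM$. Then
\[
\sM\subset\sJ^2\Ca(\sM_1)\subset\Ca(\sJ^4\sM_1)=\Ca(\sJ\sM).
\]
So Lemma~\ref{lem:good} applies at all points outside $X^\dagger$.
\end{proof}

We fix such a pair, with its complexes $\sN$ and $T$. Statements similar to the next
lemma appear in \cite{JSZ} and \cite{KM2}.

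\begin{lem}\label{lem:local}
Let $y$ have codimension one, and put $L=K^h_y$. For $u\in K_e(L)$, the form $\dlog u$
lies in $\sM_y$ if and only if $u\in\Fil_{n_y}K_e(L)+p^mK_e(L)$.
\end{lem}
\begin{proof}
The group $\Fil_0K_e(L)/\Fil_1K_e(L)=K_e(k(y))$ is $p$-divisible, because
$\Omega^e_{k(y)}=0$. So we may assume that $n_y=s+1$ with $s\ge0$. Let $A=\sO^h_{X,y}$.
Choose a $p$-basis $b_1=\pi,b_2,\dots,b_e$ of $A$ with $\pi$ a uniformizer, and put
$w=p^{m-1}\dlog\{b_1,\dots,b_e\}$. The ring $W_m(L)$ acts on $w$ through $L$.

The residue maps the classes of $Aw$ onto $H^e(k(y),\Z/p(e-1))$. This group is nonzero,
as one sees by taking further residues. So $Aw$ does not die in
$H^{e+1}(L,\Z/p^m(e))$. On the other hand, $\omega_y$ dies there, by (G1) for $D=0$.
Hence $\omega_y\cap Lw=\pi^jAw$ with $j\ge1$. Since $\Ca(c^pw)=cw$ and $\Ca$ preserves
$\omega_y$, we have $\lceil j/p\rceil\ge j$. So $j=1$.

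Thus $Aw/\pi Aw$ is the socle of the injective hull $\Omega_L/\omega_y$, and every
nonzero submodule contains it. Therefore a $W_m(A)$-submodule of $\Omega_L$ lies in
$\omega_y$ if and only if it dies in $H^{e+1}(L,\Z/p^m(e))$. In particular,
$\dlog u\in\sM_y$ if and only if
\begin{equation}\label{eqn:orth}
\{\chi_a,u\}=0\quad\text{for all } a\in\Fil_sW_m(L).
\end{equation}
By \eqref{eqn:F3}, it remains to show that \eqref{eqn:orth} implies
$u\in\Fil_{s+1}K_e(L)+p^mK_e(L)$. We do this by induction on $m$.

Let $m=1$, and write $\dlog u=fw$. As $Aw$ does not die, \eqref{eqn:orth} gives
$f\in\pi^{s+1}A$. Put $\delta_i=b_i\,\partial/\partial b_i$. It suffices to solve
\[
f=\sum_i\delta_i(u_i)/u_i\qquad\text{with } u_i\in1+\pi^{s+1}A,
\]
for then $u\equiv\sum_i\{b_1,\dots,b_{i-1},u_i,b_{i+1},\dots,b_e\}$ modulo $p$. Write
$f=\sum b^\alpha f_\alpha^p$ with $0\le\alpha_i<p$. Each term lies in $\pi^{s+1}A$, and
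$\Ca(fw)=fw$ says that $f_0=f$. For $\alpha\ne0$, choose $i$ with $\alpha_i\ne0$, and
put the factor $1+\alpha_i^{-1}b^\alpha f_\alpha^p$ into $u_i$. This solves the equation
modulo $\pi^{2s+2}$, and the error is again fixed by $\Ca$. By iteration, we get a
solution over $\wh A$. The equation is polynomial in the coordinates $x_{i\alpha}$
defined by $u_i=1+\pi^{s+1}\sum b^\alpha x_{i\alpha}^p$. So it has a solution over the
excellent henselian ring $A$, by Greenberg's approximation theorem \cite{Gr}.

For $m>1$, the case $m=1$ gives $u=u'+pu''$ with $u'\in\Fil_{s+1}K_e(L)$. We have
$p\chi_a=\chi_{\Rs a}$, and $\Rs$ maps $\Fil_sW_m(L)$ onto
$\Fil_{\lfloor s/p\rfloor}W_{m-1}(L)$. By induction,
$u''\in\Fil_{\lfloor s/p\rfloor+1}K_e(L)+p^{m-1}K_e(L)$. This suffices, since
$p\Fil_{\lfloor s/p\rfloor+1}\subset\Fil_{s+1}$.
\end{proof}

\begin{lem}\label{lem:T}
We have $H^0(T)=\Z/p^m$. The map $(a,\beta)\mapsto\chi_a$ is an isomorphism
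$H^1(T)\cong{}_{p^m}B(D)$.
\end{lem}
\begin{proof}
We have $\Hom(\sM,\sE^0)=\Hom(\sM',\sE^0)=W_m(K)$, and $a^F=F(a)$. Since
$\sM'\subset\omega$, the first assertion follows.

For $y\in X^{(1)}$, duality over the one-dimensional Cohen--Macaulay ring
$W_m\sO_{X,y}$ gives
\[
\Hom(\sM,E_y)=W_m(K^h_y)/\Fil_{s_y},\qquad
\Hom(\sM',E_y)=W_m(K^h_y)/\Fil_{\lfloor s_y/p\rfloor}.
\]
So a cocycle in $T^1$ is a pair $(a,(\beta_y))$ such that $d\beta=0$ and
$a\equiv(1-F)\beta_y$ modulo $\Fil_{s_y}$ for all $y$. By \eqref{eqn:F1}, these
congruences are solvable exactly when $\chi_a\in B(D)$. By \eqref{eqn:F2}, the solutions
$\beta_y$ are unique, so almost all of them vanish. The condition $d\beta=0$ is then
automatic, by (G2) in codimension two. Finally, the uniqueness shows that a cocycle is a
coboundary exactly when $a\in(1-F)W_m(K)$.
\end{proof}

\subsection{Proof of part (1) of Theorem~\ref{thm:Main-1}}\label{sec:Pf-1}
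In view of Proposition~\ref{prop:tame}, it suffices to prove the following.

\begin{thm}\label{thm:Dual}
There is an exact sequence
\begin{multline*}
\HH^{d-1}(X,\sN)\to KH_2(X,\Z/p^m)\xrightarrow{\partial}C(X,D)/p^m\\
\xrightarrow{\gamma}\HH^d(X,\sN)\to KH_1(X,\Z/p^m)\to0.
\end{multline*}
There is a non-degenerate pairing $\HH^d(X,\sN)\times{}_{p^m}B(D)\to\Z/p^m$ whose
pull-back by $\gamma$ is the reciprocity pairing.
\end{thm}
\begin{proof}
By (G1) and \eqref{eqn:BGK}, the cokernel of $1-\Ca\colon\sM\to\sM'$ is $\sH_{p^m}$. By
Lemma~\ref{lem:local}, its kernel agrees with $\dlog\sK_{X|D}$ in codimension $\le1$. So
$H^d$ of the kernel is $C(X,D)/p^m$, by Lemma~\ref{lem:codim}. This gives the exact
sequence, and also $\HH^{d+1}(X,\sN)=H^d(X,\sH_{p^m})$.

The generator $1$ of $H^0(T)$ induces the natural map $\sH_{p^m}\to\ov\sE$. By
Proposition~\ref{prop:pair}, $\tau$ is thus an isomorphism
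$H^d(X,\sH_{p^m})\to\Z/p^m$. As $\Tr$ is onto, it is a unit multiple of $\tau$.

A cocycle $(a,\beta)\in T^1$ sends a section $\dlog u$ of $\sM$ to the class
$\{\chi_a,u\}$ of $a\dlog u$ in $\ov\sE{}^0$. The sections $u$ of $\sK_{X|D}$ with
$\dlog u\in\sM$ and $\{\chi_a,u\}\in\sH_{p^m}$ form a subsheaf with the same $H^d$. So
\eqref{eqn:Pair} pairs $\gamma(c)$ and $\chi_a$ to $\tau\{\chi_a,c\}$. After rescaling by
a unit, Proposition~\ref{prop:pair} and Lemma~\ref{lem:T} give the required pairing.
\end{proof}

\section{The existence theorem}\label{sec:Ex}
Our goal in this section is part (2) of Theorem~\ref{thm:Main-1}. The key step is
Proposition~\ref{prop:approx}.

\subsection{Characters which split at many points}\label{sec:Split}
Let $U\subset X$ be a dense open, and let $V\subset W_m(\sO(U))$ be a finite
$R$-submodule. For a subgroup $P\subset V$ and a set $S\subset U_{(0)}$, put
\[
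P(S)=\{a\in P\mid\chi_a(x)=0\ \text{for all } x\in S\},\qquad P(\infty)=P(U_{(0)}).
\]
Since $F$ contracts a neighbourhood of zero, $(1-F)W_m(k(x))$ is open in $W_m(k(x))$. So
$V(S)$ is open if $S$ is finite.

We write $P\tends Q$ if, for every open subgroup $O\subset V$, there is a finite set $S$
with $P(S)\subset Q+O$. This relation does not depend on the ambient module $V$. It is
transitive. Indeed, if $Q(S')\subset Q'+O$ and $P(S)\subset Q+(O\cap V(S'))$ with
$S\supset S'$, then $P(S)\subset Q'+O$. Moreover, Corollary~\ref{cor:def}(3) gives
\begin{equation}\label{eqn:cap}
P\tends Q\ \Longrightarrow\ P\tends P\cap Q\qquad\text{for definable $P$ and $Q$.}
\end{equation}

\begin{lem}\label{lem:bound}
Let $m=1$ and let $U$ be smooth over $k$. Assume that $g\in V$ whenever $g\in K$ and
$g^p\in V$. Then there are a finite set $S$ and a bounded set $V_b\subset V$ such that
every $f\in V(S)$ has the form $f'+g^p-g$, with $f'\in V_b$ and $g,g^p\in V$.
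\end{lem}
\begin{proof}
Let $f\in V\setminus K^p$. We claim that $f(x)\notin k(x)^p$ for some closed point $x$.
If $df\neq0$ in $\Omega^1_{K/k}$, then $f$ is generically smooth. So it takes a value in
$k\setminus k^p$ at some separable point. Otherwise, $f=\sum t^\alpha f_\alpha^p$ with
$0\le\alpha_i<p$ and $f_\alpha\in K$, and $f_\alpha\ne0$ for some $\alpha\ne0$. In this
case, a general separable point works.

We can therefore choose a finite set $S$ such that the $k^p$-linear map
$V/(V\cap K^p)\to\bigoplus_Sk(x)/k(x)^p$ is injective. Fix a norm on $V$. Let
$f\in V(S)$ with $\|f\|\ge1$. For $x\in S$, we have $f(x)=z^p-z$ with
$|z|=O(\|f\|^{1/p})$. Hence $f=g^p+f_1$ with $g^p\in V$ and $\|f_1\|=O(\|f\|^{1/p})$.
Also $\|g\|=O(\|f\|^{1/p})$. Thus $f-g^p+g$ lies in $V(S)$ and has norm
$O(\|f\|^{1/p})$. Finitely many such steps lead into a fixed bounded set.
\end{proof}

For a finite extension $K'/K$, put $V^{K'}=V\cap(1-F)W_m(K')$. If $(1-F)c\in V$, then
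\eqref{eqn:F2} bounds the poles of $c$ on the normalization of $X$ in $K'$. So $c$ lies
in a fixed finite $R$-module, and $V^{K'}$ is definable. The image of $V^{K'}$ in
$H^1(K)$ is finite.

\begin{lem}\label{lem:split}
There is a finite extension $K'/K$ such that $V\tends V^{K'}$.
\end{lem}
\begin{proof}
By \eqref{eqn:cap}, we may enlarge $V$, shrink $U$, and replace $K$ and $k$ by finite
extensions.

We first let $m=1$. By de Jong's theorem \cite[Thm.~4.1]{dJ}, we can assume that $X$ is
smooth, projective and geometrically connected, and that $Y=X\setminus U$ is a divisor
with smooth components. We can take $V=H^0(X,\sO_X(sY))$ with $s\ge1$. Let $V_b$ be given
by Lemma~\ref{lem:bound}.

Fix a component of $Y$. Choose an affine open which meets it, in $Y_1$ say, and meets no
other component. We can assume that this open has \'etale coordinates $z,z_2,\dots,z_d$
with $Y_1=\{z=0\}$. They give expansions $f=\sum_{i\le s}f_iz^{-i}$ for $f\in V$, with
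$f_i\in\sO(Y_1)$. For $1\le i\le s$ prime to $p$, put
\[
h_i(f)=\sum_{j\ge0,\ ip^j\le s}(f_{ip^j})^{p^{s-j}}.
\]
Then $h_i(g^p-g)=0$ if $g^p\in V$. Suppose that all $h_i(f)$ vanish. Then the leading
polar term of $f$, if there is one, is a $p$-th power. By induction on the pole order,
$\chi_f$ is unramified along $Y_1$.

Let $c\in Y_1$ be a closed point, and put $k'=k(c)$. We claim that $h_i(f)(c)$ tends to
zero uniformly on $V(S)$ as $S$ grows. By Lemma~\ref{lem:bound}, we need only consider
$f\in V_b\cap V(S)$. The implicit function theorem gives a convergent arc $x(z)$ over
$k'$, with $x(0)=c$ and $f(x(z))=\sum f_i(c)z^{-i}$. For small $z$ and all $f\in V_b$,
the terms with $i<0$ add up to an element of absolute value $<1$. They therefore do not
affect the splitting of $\chi_f$ at $x(z)$.

Apply Lemma~\ref{lem:bound} over $k'$ to the polynomials of degree $\le s$ in $w^{-1}$ on
${\mathbb G}_m$. We obtain a finite set $\Sigma$ of closed points and a constant $c_0$
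such that $|h_i|\le c_0$ on the polynomials which split on $\Sigma$. Let
$\lambda\in k^\times$ be small, and let $S$ contain the points $x(\lambda w)$ with
$w\in\Sigma$. Then $\sum_{i\ge0}f_i(c)\lambda^{-i}w^{-i}$ splits on $\Sigma$. The value
of $h_i$ on this polynomial is $\lambda^{-ip^s}h_i(f)(c)$. Hence
\[
|h_i(f)(c)|\le c_0|\lambda|^{ip^s},
\]
which proves the claim.

Finitely many points $c$ separate the finite-dimensional space spanned by the $h_i(V)$.
Collecting all $i$, these points and all components of $Y$, we obtain an admissible map
$h\colon V\to\bigoplus k(c)$. It is open onto its image by Theorem~\ref{thm:CR}. So the
claim gives $V\tends\Ker h$.

By purity, $\Ker h$ maps to $H^1_\et(X,\Z/p)$. Since $H^1_\et(X_{\ov k},\Z/p)$ is finite,
only finitely many classes in $H^1_\et(X,\Z/p)$ split at a given closed point. If $K'$
splits all of them, then $\Ker h\tends V^{K'}$. This settles the case $m=1$.

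Now let $m>1$. By induction, after enlarging $K$, we have $\Rs V\tends(\Rs V)^K$. As
$V\to\Rs V$ is open, we get $V\tends Q$, where $Q$ is the preimage of $(\Rs V)^K$. There
are finite modules $V_1\subset W_m(K)$ and $V_2\subset K$ with
$Q\subset(1-F)V_1+\Ve^{m-1}V_2$. After shrinking $U$, we have
$Q(S)\subset(1-F)V_1+\Ve^{m-1}(V_2(S))$ for all $S$. The case $m=1$ now gives
\[
V\tends(1-F)V_1+\Ve^{m-1}(V_2^{K'})\subset(1-F)W_m(K')
\]
for some $K'$. We conclude by \eqref{eqn:cap}.
\end{proof}

\begin{prop}\label{prop:approx}
If $P\subset V$ is definable, then $P\tends P(\infty)$, and $P(\infty)$ has finite image
in $H^1(K)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:split} and \eqref{eqn:cap}, we have $P\tends Q$ with
$Q=P\cap V^{K'}$. Since $Q$ is closed, it contains $P(\infty)$. Since $Q$ has finite
image in $H^1(K)$, we have $Q(S)=Q(\infty)=P(\infty)$ for some finite $S$. Both
assertions follow.
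\end{proof}

\subsection{Proof of part (2) of Theorem~\ref{thm:Main-1}}\label{sec:Pf-2}
By Proposition~\ref{prop:tame}, we can assume that $n=p^m$. Put $B={}_{p^m}B(D)$. We first
represent $B$ by a definable group.

Choose a finite module $V''$ of cocycles in $\Hom(\sM',\sE^1)$ which maps onto the finite
module $H^1(\Hom(\sM',\sE))$. Every class in $H^1(T)$ has a representative $(a,\beta)$
with $\beta\in V''$. Then $da=\beta|_\sM-\beta^F$ lies in a fixed finite module. As
$\Hom(\sM,\omega)$ is finite, $a$ lies in a fixed finite module $V\subset W_m(K)$. Let
$\wt P$ be the group of cocycles in $\wt V=V\oplus V''$, and let $P$ be its image in $V$.
Both groups are definable, and $P$ maps onto $B$ by Lemma~\ref{lem:T}.

Let $U\subset X^o$ be any dense open on which $V$ is regular. Let $B_{\rm cs}\subset B$ be
the annihilator of $C(X,D)$. By \eqref{eqn:Rec} and Lemma~\ref{lem:gen}, it is the image
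of $P(\infty)$. So it is finite. The next two lemmas complete the proof.

\begin{lem}\label{lem:exist}
Every $\xi\in(C(X,D)/p^m)^\star$ with $\xi\circ\partial=0$ comes from $B$.
\end{lem}
\begin{proof}
After shrinking $U$, we can write $\xi(\iota_xu)=\inv\{\chi_{a_x},u\}$ with
$a_x\in W_m(k(x))$, for all $x\in U_{(0)}$. Let $S\subset U_{(0)}$ be finite. In
$W_S=\bigoplus_SW_m(k(x))$, let $Q$ be the sum of $(1-F)W_S$ and the image of $P$. By
Corollary~\ref{cor:point}, an element of $Q^\perp$ is given by a family $(u_x)$ such that
$\sum\iota_xu_x$ is orthogonal to $B$. By Theorem~\ref{thm:Dual}, this sum lies in the
image of $\partial$, so $\xi$ kills it. Thus $(a_x)_{x\in S}\in Q^{\perp\perp}=Q$. In
other words, some $a_S\in P$ satisfies $\chi_{a_S}(x)=\chi_{a_x}$ for all $x\in S$.

By Proposition~\ref{prop:approx}, there are finite sets $S_1\subset S_2\subset\cdots$ with
$P(S_j)\subset P(\infty)+V_{\ge j}$. We have $a_{S_{j+1}}-a_{S_j}\in P(S_j)$. Changing the
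$a_{S_j}$ successively by elements of $P(\infty)$, we can assume that this difference lies
in $V_{\ge j}$. As $P$ is closed, the sequence converges to some $a\in P$.

Given $x\in U_{(0)}$, choose $j$ with $V_{\ge j}\subset V(\{x\})$. Then
$a-a_{S_j\cup\{x\}}$ lies in $P(\infty)+V_{\ge j}$, so $\chi_a(x)=\chi_{a_x}$. By
Lemma~\ref{lem:gen}, $\chi_a$ induces $\xi$.
\end{proof}

\begin{lem}\label{lem:cs}
The pairing of Theorem~\ref{thm:Dual} induces a perfect pairing of finite groups
$KH_1(X,\Z/p^m)\times B_{\rm cs}\to\Z/p^m$.
\end{lem}
\begin{proof}
The right kernel vanishes by Theorem~\ref{thm:Dual}. Let $g\in\HH^d(X,\sN)$ be orthogonal
to $B_{\rm cs}$. We have to show that $g\in\im\gamma$.

By Proposition~\ref{prop:pair}, $g$ acts on $\wt P$ through some $\lambda\in\wt V^*$. As
$\wt P\to P$ is open, $g$ kills an open subgroup of $P$. It also kills $P(\infty)$. By
Proposition~\ref{prop:approx}, it kills $P(S)$ for some finite $S$. Let
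${\rm ev}\colon\wt V\to W_S$ be the evaluation of the first component.
Corollary~\ref{cor:def}(1) gives
\[
\lambda\in\big(\wt P\cap{\rm ev}^{-1}((1-F)W_S)\big)^\perp
=\wt P^\perp+{\rm ev}^*\big(((1-F)W_S)^\perp\big).
\]
By Corollary~\ref{cor:point}, $g$ agrees on $B$ with $\gamma(\sum_S\iota_xu_x)$ for
suitable $u_x$. These two elements are equal, since the pairing is non-degenerate.
\end{proof}

\section{Class field theory for curves and surfaces}\label{sec:App}
We now prove the remaining theorems. The following lemma lets us pass from finite to
integral coefficients.

\begin{lem}\label{lem:tors}
If $X$ is regular, then $\pi_1^{\ab}(X,D)\{\ell\}$ has finite exponent for every prime
$\ell$.
\end{lem}
\begin{proof}
It suffices to show that $B(D)\{\ell\}$ has a divisible subgroup with quotient of finite
exponent. For $\ell\ne p$, this holds because ${}_\ell B(D)$ is finite. The group
$B(D)\{p\}/B(0)\{p\}$ has finite exponent, because
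$p\Fil_sH^1\subset\Fil_{\lfloor s/p\rfloor}H^1$. Put $k_0=H^0(X,\sO_X)$. The group
$H^1(k_0)\{p\}$ is divisible, and the quotient of $B(0)\{p\}$ by it embeds into the
cofinitely generated group $H^1_\et(X\otimes_{k_0}k_0^{\rm sep},\Q_p/\Z_p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-2}}\label{sec:Curves}
For a scheme $Z$, let $H^1_{\rm cs}(Z)\subset H^1_\et(Z,\Q/\Z)$ be the group of classes
which vanish at all closed points. For $N=1$, the next lemma is due to Saito \cite{Sa}.

\begin{lem}\label{lem:rank}
If $X$ is a regular proper curve over $k$, then $H^1_{\rm cs}(X)\cong(\Q/\Z)^r$ for some
$r\ge0$.
\end{lem}
\begin{proof}
We use induction on $N$. For $N=0$, the group vanishes by Chebotarev's theorem. For
$N\ge1$, choose a regular proper flat model $\sX$ over the $t_N$-adic valuation ring,
whose reduced special fibre $Y=\bigcup Y_i$ has strict normal crossings.

We recall \cite[Lem.~2.4]{KSc}: a Galois cover of prime degree of a dense open in a
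normal excellent local scheme, if ramified along a divisor, is ramified on the
normalization of some curve which meets that open. Suppose that a completely split cyclic
cover $Z\to X$ were ramified along $Y$. Apply this result to $Z\to Z/H$, where $H$ has
prime order and lies in an inertia group. We obtain a closed point of $Z/H$ which does not
split, a contradiction.

So $H^1_{\rm cs}(X)$ lies in $H^1_\et(\sX,\Q/\Z)=H^1_\et(Y,\Q/\Z)$. Every closed point of
$Y$ lies on a regular horizontal curve, and every closed point of $X$ specializes to $Y$.
Hence $H^1_{\rm cs}(X)=H^1_{\rm cs}(Y)$. If $\Gamma$ is the dual graph of $Y$, the
Mayer--Vietoris sequence gives an exact sequence
\[
0\to H^1(\Gamma,\Q/\Z)\to H^1_{\rm cs}(Y)\to\bigoplus_iH^1_{\rm cs}(Y_i)\to0.
\]
The lemma follows by induction.
\end{proof}

Let $d=1$. Then $KH_2=0$, so (1) follows from Theorem~\ref{thm:Main-1}. That theorem also
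shows that $B(D)\to C(X,D)^\star$ is onto, and that the $n$-torsion of its kernel has
finite order independent of $D$. The kernel contains the kernel $H^1_{\rm cs}(X)$ for
$D=0$, so the two are equal. Lemma~\ref{lem:rank} now gives (4).

By (1), we have $\Ker(\rho_{X|D})=\bigcap_nnC(X,D)$. Let $c$ lie in this group, and let
$\ell^a$ kill $\pi_1^{\ab}(X,D)\{\ell\}$. Write $c=\ell^{a+1}c'$. Then $\rho_{X|D}(c')$ is
$\ell$-primary torsion, so $\ell^ac'\in\Ker(\rho_{X|D})$. Thus the kernel is divisible,
and (2) follows.

For (3), put $I=\Ker(C(X,D)\to C(X,0))$. A character in $B(D)$ which kills $I$ defines an
element of $C(X,0)^\star$. By (4), it lies in $B(0)$. So $\rho_{X|D}(I)$ is finite if and
only if $B(D)/B(0)$ is finite. If $D$ is reduced, this quotient embeds into the sum over
$y\in|D|$ of the duals of the finite groups of roots of unity of the fields $k(y)$.

Suppose that $n_y\ge2$ for some $y$. By Lemma~\ref{lem:T}, the group ${}_pB(2y)$ is
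$\HH^1$ of $[\sO_X\xrightarrow{1-F}\sO_X(y)]$. Hence ${}_pB(2y)/{}_pB(0)$ is the kernel of
\[
\sO_X(y)/\sO_X\to H^1(X,\sO_X)/(1-F)H^1(X,\sO_X).
\]
Since $1-F$ has open image, this kernel is open, and so it is infinite. \qed

\subsection{Proof of Theorem~\ref{thm:Main-3}}\label{sec:Surf}
Here $e=3$ and $C(X,0)=SK_1(X)$. Let $V(X)$ be the kernel of the norm
$SK_1(X)\to k^\times$. It contains $\Ker(\rho_{X|0})$. We use two known facts.
\begin{enumerate}
\item[(i)] $V(X)$ is the sum of a torsion group and a divisible group (\cite{Sat},
\cite{Yo}; see \cite[Thm.~5.1]{GR}).
\item[(ii)] $\Ker(\rho_{X|0})$ is the sum of a finite group and a group divisible by all
primes other than $p$ (\cite{JS}, \cite{Fo}).
\end{enumerate}

Fix a prime $\ell$, and put $\Lambda=\Q_\ell/\Z_\ell$. The group
$A=\varinjlim KH_2(X,\Z/\ell^m)$ is the unramified part of $H^4(K,\Lambda(3))$, and
$KH_2(X,\Z/\ell^m)={}_{\ell^m}A$. To prove (1), we show that $A$ is cofinitely generated.
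As in \cite{JS}, the Leray spectral sequence gives an exact sequence
\[
H^4_\et(X,\Lambda(3))\to A\to SK_1(X)\otimes\Lambda\to H^5_\et(X,\Lambda(3)).
\]
Pairing with $H^1(k,\Z/\ell^m)$ shows that the kernel of the last map dies in
$k^\times\otimes\Lambda$. This kernel is therefore finite, because $V(X)\otimes\Lambda=0$
by (i) and the norm has finite cokernel.

The first map factors through $H^4_\et(U,\Lambda(3))$, where $U$ is the complement of an
ample divisor $Y$. So it suffices to show that $H^4_\et(U,\Z/\ell(3))$ is finite. This is
well known for $\ell\ne p$. For $\ell=p$, the group is the cokernel of $1-\Ca$ on
$\Omega^3_X(U)$. Since $\Ca$ maps $\Omega^3_X(jY)$ into
$\Omega^3_X(\lceil j/p\rceil Y)$, it is a quotient of the cokernel of $1-\Ca$ on
$H^0(X,\Omega^3_X(Y))$. By Theorem~\ref{thm:CR}, the latter pairs non-degenerately with
the fixed points of a $p$-linear endomorphism of a finite-dimensional $k$-vector space.
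These are finite in number, which proves (1).

For (2), put $C=C(X,D)$ and $\wh C=\varprojlim C/n=\prod_\ell\wh C_\ell$. By
Theorem~\ref{thm:Main-1}, the kernel $\Phi_\ell$ of $\wh C_\ell\to\pi_1^{\ab}(X,D)$ is a
limit of quotients of the groups ${}_{\ell^m}A$. These have bounded rank, so $\Phi_\ell$
is a finite $\Z_\ell$-module. By Lemma~\ref{lem:tors}, $\wh C\{\ell\}$ has finite
exponent. The argument of \S~\ref{sec:Curves} then shows that $\Ker(C\to\wh C)$ is
divisible. It remains to show that $\Ker(\rho_{X|D})$ has finite image in $\wh C$.

We claim that one integer $M\ge1$ kills $\Ker(C/n\to SK_1(X)/n)$ for all $n$. For
$n=p^m$, this kernel is a quotient of $H^1(X,(\sK_{X|0}/\sK_{X|D})/p^m)$. If $p^a\ge n_y$
for all $y$, then $p^a$ kills this sheaf in codimension $\le1$, since $K_3(k(y))$ is
$p$-divisible. So $p^a$ kills its $H^1$. For $p\nmid n$, the proof of
Proposition~\ref{prop:tame} shows that the kernel is a quotient of
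\[
H^1(|D|,R^3\epsilon_*\mu_n^{\otimes3})=H^4_\et(|D|,\mu_n^{\otimes3}).
\]
This group is dual to $\bigoplus_yH^0(k(y),\Z/n(-1))$, where $y$ runs through the generic
points of $D$. Its order is bounded, which proves the claim.

By the claim and (i), the image of $\Ker(\rho_{X|D})$ in $\wh C$ is torsion. By the claim
and (ii), its component in $\wh C_\ell$ vanishes for almost all $\ell$. So this image lies
in a finite sum of the finite groups $\Phi_\ell\{\ell\}$. \qed

\subsection{Proof of Theorem~\ref{thm:Main-4}}\label{sec:Sharp}
For (1), choose a smooth ample divisor $Y$, and $s\ge1$ such that
$H^j(X,\omega_1(-lY))=0$ for $j<d$ and $l\ge s$. Put $D_0=(p^ms+1)Y$. For this modulus, we
have $X^\dagger=X$, and the sheaves in \eqref{eqn:gr} have no cohomology in degrees $<d$.
Hence $\HH^{d-1}(X,\sN)=0$, and $\partial$ is injective by Theorem~\ref{thm:Dual}. For
$D\ge D_0$, the Cartier pair of $D$ is contained in that of $D_0$, since the latter is
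defined by conditions in codimension one. So $\partial$ for $D_0$ factors through
$\partial$ for $D$. We conclude by Theorem~\ref{thm:Main-1}(1).

For (2), take the regular model of $E$ whose special fibre is a triangle of lines. The
nontrivial Zariski $\Z/p$-torsor on the triangle lifts to the model. It gives a nonzero
class $\chi\in H^1_\et(E,\Z/p)$ which splits at the origin. So $\chi$ does not come from
$k$, and its image in $H^1(E,\sO_E)$ is nonzero. By the K\"unneth formula,
$\xi=p_1^*\chi\cup p_2^*\chi\in H^2_\et(X,\Z/p)$ has nonzero image in $H^2(X,\sO_X)$.

The class $\xi$ vanishes on every closed subscheme $Z\subset X$ of dimension $\le1$.
Indeed, consider the closure of $Z$ in the product model. On its special fibre, $\xi$
comes from the second Zariski cohomology group, which is zero. So $\xi|_Z=0$ by proper
base change.

Put $\nu=\Omega^e_{X,\log}$, and let $\delta$ be the boundary map of the \'etale sequence
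\[
0\to\nu\to\Omega^e_X\xrightarrow{1-\Ca}\Omega^e_X\to0.
\]
It maps $H^d(X,\Omega^e_X)$ onto $H^{d+1}_\et(X,\nu)=H^d(X,\sH_p)\ne0$. By Serre duality,
there is $w\in H^{d-2}(X,\Omega^e_X)$ with $\delta(w)\cup\xi=\pm\delta(w\cup\xi)\neq0$.

Suppose that $KH_2(X,\Z/p)=0$. Then $\delta(w)$ comes from the Nisnevich group
$H^{d-1}(X,\nu)$. By the Gersten resolution, it lifts to $H^{d-1}_{\et,Z}(X,\nu)$ for some
closed $Z$ of dimension $\le1$. Its product with $\xi$ then depends only on $\xi|_Z=0$.
This is a contradiction. \qed

\end{document}
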